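\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\title[Separation properties via Newton polytopes]{The separation properties of toric orbit closures via Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{thmAp}{Theorem 1$'$}
\newtheorem*{thmBp}{Theorem 2$'$}
\newtheorem*{thmCp}{Theorem 3$'$}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}

\begin{document}

\begin{abstract}
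Chuvashova determined the closures of torus orbits that span each homogeneous hyperplane when intersected with it. We give a short proof of her criterion. On the open orbit linear forms become Laurent polynomials, and the criterion follows by counting the vertices of a Newton polytope.

The same point of view gives a short proof of her criterion for the weak separation property. The ground field is algebraically closed of any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

1. Let $k$ be an algebraically closed field and $V=k^n$. We assume $n\geq 2$, since otherwise there are no two hyperplanes to compare. The kernel of a non-zero form $\al\in V^*$ is denoted by $H_\al$. The following notions come from the work of Kraft and Wallach \cite{KrW}.

\begin{definition}
A set $X\subseteq V$ has the {\it separation property} (SP) if $X\cap H_\al\not\subseteq H_\be$ whenever $\al,\be\in V^*$ are linearly independent. It has the {\it weak separation property} (WSP) if the sets $X\cap H_\al$ and $X\cap H_\be$ are different for all such $\al,\be$.
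\end{definition}

\begin{definition}
A closed cone $X\subseteq V$ with $\dim X\geq 2$ has the {\it strong separation property} (SSP) if $\dim (X\cap H_\al\cap H_\be)=\dim X-2$ for all linearly independent $\al,\be$.
\end{definition}

A closed subvariety of $\PP(V)$ has one of these properties when the affine cone over it does.

\begin{example}[see \cite{Ch}]
The cone $x_1x_4=x_2x_3$ in $k^4$ has (SP) but not (SSP). The cone $x_1x_3=x_2^2$ in $k^3$ has (WSP) but not (SP). Both are closures of torus orbits.
\end{example}

The subject began with a question of Jantzen on minimal nilpotent orbits. Kraft and Wallach answered it and studied the three properties for orbits in irreducible representations of semisimple groups. The case of a torus was then settled by Chuvashova \cite{Ch}.

\medskip

2. The purpose of this note is to give simpler proofs of her criteria. Let $T$ be a torus with character lattice $\Lambda$. We write $\Lambda$ additively, and $t^m$ is the value of $m\in\Lambda$ at $t\in T$. Let $T$ act on $V$ with weights $\chi_1,\ldots,\chi_n$:
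$$t(x_1,\ldots,x_n)=(t^{\chi_1}x_1,\ldots,t^{\chi_n}x_n).$$
Put $X=\overline{T(1,\ldots,1)}$, and let $K\subseteq\Lambda_\Q=\Lambda\otimes\Q$ be the cone generated by the weights. The main result of \cite{Ch} is the following.

\begin{thmA}[{\cite[Th.~3]{Ch}}]
The variety $X$ has {\rm (SP)} if and only if $K$ is strictly convex and $\Q_+\chi_1,\ldots,\Q_+\chi_n$ are pairwise different edges of $K$.
\end{thmA}

It has two companions.

\begin{thmB}[{\cite[Th.~4]{Ch}}]
The variety $X$ has {\rm (WSP)} if and only if $K$ is strictly convex and the relative interior of each face of $K$ contains $\chi_i$ for at most one index $i$.
\end{thmB}

\begin{thmC}[{\cite[Th.~5]{Ch}}]
Let $X$ be a cone of dimension at least $2$. It has {\rm (SSP)} if and only if the weights are linearly independent, that is, $X=V$.
\end{thmC}

The projective versions are deduced in Section 4.

The difficulty lies in the ``if'' parts of Theorems 1 and 2. The only earlier proofs known to us are those of \cite{Ch}. There the pairs of hyperplanes violating (SP), together with the diagonal, are shown to form a closed subset of $\PP(V^*)\times\PP(V^*)$. This requires the irreducibility of an incidence variety and a criterion for a morphism to be open. A bad pair is then degenerated to a pair of coordinate hyperplanes, and the latter is excluded using the binomial description of the ideal of $X$. For (WSP) one also computes the multiple roots of two trinomials, with extra cases in positive characteristic.

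We use none of these steps. Suppose that $\be$ vanishes on $X\cap H_\al$. Under the conditions of Theorem 1 the basis vectors lie in $X$, so after subtracting a multiple of $\al$ the form $\be$ has fewer terms than $\al$. On the open orbit $\al$ divides a power of $\be$, and a count of vertices shows that $\be$ has at least as many terms as $\al$. This is the whole proof. For Theorem 2 the computation of multiple roots is replaced by the fact that two lines in a plane have at most one common point.

The count of vertices (Lemma 1) is not new. It goes back to Ostrowski's theorem that Newton polytopes add under multiplication \cite{Os}. It was applied to factors of sparse polynomials by Dvir and Oliveira \cite{DO} and by Bhargava, Saraf and Volkovich \cite{BSV}. In particular, \cite[Sec.~1]{BSV} applies it, as we do, to a divisor all of whose exponents are vertices. We include a proof. From \cite{Ch} we keep the easy arguments: the necessity of the conditions, Theorem 3, and the passage to projective space. The idea of reducing (WSP) to polynomials with three terms by passing to faces is also taken from there.

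\section{Laurent polynomials}

The algebra $k[T]$ consists of the Laurent polynomials $f=\sum_{m\in\Lambda}a_mt^m$ and has no zero divisors. Let $Z(f)\subseteq T$ be the zero set of $f$, and let $\supp f=\{m\mid a_m\neq0\}$. The {\it Newton polytope} of $f$ is $\conv(\supp f)$. For $A\subseteq\Lambda_\Q$ put $f_A=\sum_{m\in A\cap\Lambda}a_mt^m$.

Let $w$ be a linear function on $\Lambda_\Q$ and $f\neq0$. The {\it initial form} $\ini_wf$ is the sum of the terms of $f$ on whose exponents $w$ is smallest. As there are no zero divisors, $\ini_w(fh)=\ini_wf\cdot\ini_wh$.

\begin{lemma}
Let $f,g\in k[T]$ be non-zero and $Z(f)\subseteq Z(g)$. Then

{\rm (1)} $Z(\ini_wf)\subseteq Z(\ini_wg)$ for every $w$;

{\rm (2)} $g$ has at least as many terms as the Newton polytope of $f$ has vertices.

\noindent In particular (take $g=1$), a Laurent polynomial without zeros has only one term.
\end{lemma}

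\begin{proof}
By the Nullstellensatz, $g^N=fh$ for some $N\geq1$ and $h\in k[T]$. Hence $(\ini_wg)^N=\ini_wf\cdot\ini_wh$, which gives (1).

Call $w$ generic if it is injective on each of $\supp f$, $\supp g$, $\supp h$. In this case the initial forms of $f,g,h$ are single terms. Their exponents $u_w,v_w,z_w$ satisfy $Nv_w=u_w+z_w$. Every vertex of the Newton polytope of $f$ equals $u_w$ for some generic $w$. So it is enough to check that $v_w$ determines $u_w$.

If $w,w'$ are generic and $v_w=v_{w'}$, then $u_w+z_w=u_{w'}+z_{w'}$. But $w(u_w)\leq w(u_{w'})$ and $w(z_w)\leq w(z_{w'})$. Both inequalities must therefore be equalities, and $u_w=u_{w'}$.
\end{proof}

The next lemma is needed only for (WSP).

\begin{lemma}
Let $m_0,m_2\in\Lambda$ be different, and let $m_1\in\Lambda$ be an interior point of the segment $[m_0,m_2]$. Suppose that $\supp f$ and $\supp g$ both contain $\{m_0,m_2\}$ and lie in $\{m_0,m_1,m_2\}$. If $Z(f)=Z(g)$, then $f$ and $g$ are proportional.
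\end{lemma}

\begin{proof}
Write $m_1=m_0+l\psi$ and $m_2=m_0+d\psi$, where $0<l<d$ are coprime integers and $\psi\in\Lambda$. Then $f=t^{m_0}p(t^\psi)$ and $g=t^{m_0}q(t^\psi)$. Here $p(s),q(s)$ are linear combinations of $1,s^l,s^d$, have degree $d$, and do not vanish at $0$. The character $\psi$ maps $T$ onto $k^*$, so $p$ and $q$ have the same roots.

Suppose that they are not proportional. Then $p(s)=q(s)=0$ says that the point $(s^l,s^d)$ lies on two different lines in $k^2$. This determines the point, and hence $s$, because $l$ and $d$ are coprime. Thus there is only one root $\rho$, and both $p$ and $q$ are scalar multiples of $(s-\rho)^d$, a contradiction.
\end{proof}

\section{Orbit closures in a vector space}

A {\it face} of $K$ is a set $F=K\cap\ker w$, where $w$ is a linear function non-negative on $K$. This includes $K$ itself. A face is generated by the weights lying in it. Let $F_i$ be the smallest face containing $\chi_i$; it is the only face with $\chi_i$ in its relative interior.

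Let $p_F\in V$ have $i$th coordinate $1$ if $\chi_i\in F$ and $0$ otherwise. We may take $w$ integral on $\Lambda$. It then defines a one-parameter subgroup of $T$, which moves $(1,\ldots,1)$ along the curve $(s^{w(\chi_1)},\ldots,s^{w(\chi_n)})$. Setting $s=0$, we see that
\begin{equation}\label{face}
Tp_F\subseteq X\quad\text{for every face }F.
\end{equation}

To linear forms $\al=\sum a_ix_i$ and $\be=\sum b_ix_i$ we always attach the Laurent polynomials $f=\sum a_it^{\chi_i}$ and $g=\sum b_it^{\chi_i}$. Thus
\begin{equation}\label{restr}
\al(tp_F)=f_F(t),\qquad \be(tp_F)=g_F(t).
\end{equation}
For $F=K$ these are $f$ and $g$ themselves.

\begin{lemma}
If $\chi_j\in F_i$, then $X\cap H_{x_j}\subseteq H_{x_i}$.
\end{lemma}

\begin{proof}
We have $\chi_i-\varepsilon\chi_j\in K$ for a small rational $\varepsilon>0$. Clearing denominators gives $c\chi_i=\sum c_l\chi_l$ with integers $c_l\geq 0$ and $c,c_j>0$. So $x_i^c=\prod x_l^{c_l}$ on the orbit, and hence on $X$.
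\end{proof}

\begin{theorem}
The variety $X$ has {\rm (SP)} if and only if $K$ is strictly convex and $\Q_+\chi_1,\ldots,\Q_+\chi_n$ are pairwise different edges of $K$.
\end{theorem}

\begin{proof}
(1) Let $X$ have (SP). By Lemma 3, $F_i$ contains no $\chi_j$ with $j\neq i$. So the faces $F_i=\Q_+\chi_i$ are pairwise different. No weight is zero, because $0$ lies in every face and $n\geq2$. Thus the $F_i$ are edges. A linear subspace contained in $K$ lies in every face, so $K$ is strictly convex.

(2) Conversely, let the conditions hold, and suppose that $X\cap H_\al\subseteq H_\be$ for linearly independent $\al,\be$. Choose $j$ with $a_j\neq0$. Subtracting a multiple of $\al$ from $\be$, we may assume that $b_j=0$.

The edge $\Q_+\chi_i$ contains no other weight, so by \eqref{face} the $i$th basis vector lies in $X$. Hence $a_i=0$ implies $b_i=0$. As the weights are pairwise different, $g$ is non-zero and has fewer terms than $f$.

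On the other hand, a linear function defining the edge $\Q_+\chi_i$ is zero at $\chi_i$ and positive at the other weights. So every exponent of $f$ is a vertex of its Newton polytope. Since $Z(f)\subseteq Z(g)$ by \eqref{restr}, Lemma 1 shows that $g$ has at least as many terms as $f$. This is a contradiction.
\end{proof}

\begin{remark}
The proof shows slightly more: under these conditions the union of the open orbit and the $n$ basis vectors already has (SP).
\end{remark}

\begin{theorem}
The variety $X$ has {\rm (WSP)} if and only if $K$ is strictly convex and the relative interior of each face of $K$ contains $\chi_i$ for at most one index $i$.
\end{theorem}

\begin{proof}
(1) Let $X$ have (WSP). By Lemma 3, $F_i\neq F_j$ for $i\neq j$, which is the second condition. The largest linear subspace contained in $K$ is a face and is its own relative interior. It is therefore generated as a cone by at most one weight, so it is zero.

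(2) Conversely, let the conditions hold, and suppose that $X\cap H_\al=X\cap H_\be$ for linearly independent $\al,\be$. The weights are pairwise different, so $f,g$ are linearly independent. By \eqref{face} and \eqref{restr}, $Z(f_F)=Z(g_F)$ for every face $F$ of $K$.

Take a minimal face $C$ of $K$ such that $f_C,g_C$ are independent, and replace $f,g$ by $f_C,g_C$. Put $S=\supp f\cup\supp g$. At most one point of $S$ lies in the relative interior of $C$. For $m\in S$ let $r(m)\in\PP^1$ be the ratio of the coefficients of $t^m$ in $f$ and $g$. For any set $A$, the polynomials $f_A,g_A$ are independent exactly when $r$ is non-constant on $S\cap A$.

\medskip\noindent{\bf Step 1.} {\it A point of $S$ lying in a proper face $F$ of $C$ belongs to both $\supp f$ and $\supp g$.} Indeed, $f_F$ and $g_F$ have the same zeros and are not both zero, so neither is zero. By the minimality of $C$ they are proportional.

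\medskip\noindent{\bf Step 2.} Take a minimal face $E$ of the polytope $\conv S$ such that $f_E,g_E$ are independent (possibly $E=\conv S$). Clearly $\dim E\geq1$. Let $w$ be a linear function whose minimum on $\conv S$ is attained exactly on $E$. Since $f_E,g_E$ are non-zero, they equal $\ini_wf,\ini_wg$. Lemma 1 gives
$$Z(f_E)=Z(g_E).$$
By the minimality of $C$, no proper face of $C$ contains $E$. So the relative interior of $E$ lies in that of $C$, and contains at most one point of $S$. The two remaining steps therefore cover all cases.

\medskip\noindent{\bf Step 3.} Let $E$ be a segment containing three points of $S$. The middle one is in the relative interior of $C$, so the two ends are not. By Step 1 the ends belong to both supports. By Lemma 2, $f_E$ and $g_E$ are proportional, a contradiction.

\medskip\noindent{\bf Step 4.} Let $E$ be a segment containing two points of $S$, or let $\dim E\geq2$. We claim that $r$ is constant on $(S\cap E)\setminus\{\mu\}$ for some point $\mu$. For the segment this is trivial. Let $\dim E\geq 2$. By the minimality of $E$, the function $r$ is constant on the points of $S$ in each proper face of $E$. The vertices of $E$ belong to $S$ and are connected by its edges. So $r$ takes one value at all the vertices, and hence at all points of $S$ on the boundary of $E$. At most one point of $S\cap E$ is left, and the claim follows.

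By the claim and the independence of $f_E,g_E$, the monomial $t^\mu$ is a linear combination of them. So they have no common zeros, and $Z(f_E)=Z(g_E)=\varnothing$. By Lemma 1 each has only one term. The two exponents are different, by independence. Each of them belongs to only one of the supports, so by Step 1 both lie in the relative interior of $C$. This is a contradiction.
\end{proof}

For completeness we recall the argument of \cite{Ch} for (SSP).

\begin{theorem}
Let $X$ be a cone of dimension at least $2$. It has {\rm (SSP)} if and only if the weights are linearly independent, that is, $X=V$.
\end{theorem}

\begin{proof}
If the weights are independent, then different monomials in the $x_i$ restrict to different characters of $T$. So no non-zero polynomial vanishes on $X$, and $X=V$ has (SSP).

Otherwise a relation among the weights gives two different monomials $M,M'$ without common variables which agree on $X$. Neither is $1$, since $0\in X$. Let $x_i$ occur in $M$, and take an irreducible component of the non-empty set $X\cap H_{x_i}$. It has dimension $\dim X-1$. The monomial $M'$ vanishes on it, and hence so does some $x_j$ with $j\neq i$. Thus (SSP) fails, and in particular $X\neq V$.
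\end{proof}

\begin{remark}
Other orbits give nothing new. If all coordinates of $v$ are non-zero, a rescaling of the basis turns $v$ into $(1,\ldots,1)$. If $v_i=0$, then $x_j$ and $x_j+x_i$ (for $j\neq i$) agree on $\overline{Tv}$, and all three properties fail.
\end{remark}

\section{Orbit closures in a projective space}

Let $Y=\overline{T(1:\ldots:1)}\subseteq\PP(V)$ and $P=\conv\{\chi_1,\ldots,\chi_n\}$. The following are Theorems 3$'$, 4$'$ and 5$'$ of \cite{Ch}.

\begin{thmAp}
The variety $Y$ has {\rm (SP)} if and only if $\chi_1,\ldots,\chi_n$ are pairwise different vertices of $P$.
\end{thmAp}

\begin{thmBp}
The variety $Y$ has {\rm (WSP)} if and only if the relative interior of each face of $P$ contains $\chi_i$ for at most one index $i$.
\end{thmBp}

\begin{thmCp}
Let $\dim Y\geq1$. Then $Y$ has {\rm (SSP)} if and only if the weights are affinely independent, that is, $Y=\PP(V)$.
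\end{thmCp}

\begin{proof}
The affine cone over $Y$ is the closure of the orbit of $(1,\ldots,1)$ under $T\times k^*$, acting with the weights $(\chi_i,1)\in\Lambda\oplus\Z$. These weights generate the cone over $P\times\{1\}$, which is strictly convex. Its non-zero faces are the cones over the non-empty faces of $P$, and this correspondence respects relative interiors. The $(\chi_i,1)$ are linearly independent exactly when the $\chi_i$ are affinely independent. It remains to apply Theorems 1, 2 and 3.
\end{proof}

\end{document}
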